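\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newcommand{\oc}{{!}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\ee}{\mathsf{e}}
\newcommand{\uu}{\mathsf{u}}
\newcommand{\mm}{\mathsf{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ot}{\otimes}
\newcommand{\pair}[1]{\langle #1\rangle}
\newcommand{\ax}[1]{\textup{\textbf{[#1]}}}
\allowdisplaybreaks

\title{Additive Enrichment from Deriving Transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Lemay proved that a monoidal bialgebra modality with a pre-codereliction forces its base category to be enriched over commutative monoids. We show that neither the monoidal structure nor the bialgebra structure of the modality is needed. Consider a coalgebra modality on a symmetric monoidal category with zero maps, and a natural transformation $\oc A\ot A\to\oc A$ satisfying the linear rule. If it also satisfies any two of the chain rule, the monoidal rule, and a sum-free constant multiple rule, then maps in a context $\oc A$ can be added in a unique way, the monoidal product is bilinear, and the Leibniz rule holds. If some weakening map is split epic, as it always is in the monoidal case, the whole category is additive. None of the three rules suffices alone. We obtain axiomatizations without sums of differential categories with a split weakening and of all differential linear categories. We also show that a codereliction on a non-monoidal bialgebra modality induces an enrichment over commutative monoids.
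\end{abstract}

\noindent\textbf{Keywords:} Differential Categories, Deriving Transformation, Additive Enrichment, Coalgebra Modality, Leibniz Rule.

\section{Introduction}

In a differential category \cite{BCS06}, smooth maps from $A$ to $B$ are represented by linear maps $\oc A\to B$, where $\oc$ is a \emph{coalgebra modality}. They are differentiated by precomposing with a \emph{deriving transformation} $\dd:\oc A\ot A\to\oc A$. When the modality is monoidal, one speaks of a differential \emph{linear} category. These model Differential Linear Logic \cite{ER06}, and in them $\dd$ can be traded for a \emph{codereliction} $\eta:A\to\oc A$ \cite{Fio07,BCLS20}. The non-monoidal case is also important, since it includes the free $C^\infty$-ring modality, and it behaves differently: for instance, deriving transformations need not be unique there \cite{Vie25}. In both cases the definition begins with an enrichment over commutative monoids, which is used to state the Leibniz rule.

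Lemay \cite{Lem26} asked whether this enrichment can be avoided. He proved that a symmetric monoidal category with a \emph{monoidal bialgebra modality} and a pre-codereliction is automatically an additive symmetric monoidal category \cite[Thm 5.1]{Lem26}, and deduced an axiomatization of differential linear categories without sums \cite[Thm 8.1]{Lem26}. His theorem needs two layers of structure on top of a coalgebra modality. The first is the monoidal structure. The second is a multiplication $\nabla:\oc A\ot\oc A\to\oc A$, which is already a kind of addition, and from which sums of maps are obtained by convolution. A general differential category comes with neither.

In this paper we remove both layers and obtain sums from the derivative itself. The idea is that
\[ a+b\ \text{ is the derivative of }\ (s,x)\mapsto sx\ \text{ at the point $(1,a)$ in the direction $(1,b)$.} \]
To prove that $0$ is a unit for this operation, one needs the Leibniz rule only when one of its two summands vanishes. This case is the \emph{constant multiple rule} $(cf)'=cf'$ of elementary calculus, and it can be stated without sums.

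Our main result (Thm \ref{thm:main}) concerns a natural transformation $\dd$ satisfying the linear rule, in a symmetric monoidal category with zero maps. It says that \emph{any two of the chain rule, the constant multiple rule, and the monoidal rule force additive enrichment and the Leibniz rule}. The first two rules make sense for every coalgebra modality. With no further hypothesis, the sums exist and are unique on all maps out of objects $\oc A\ot B$. They extend to all maps under a mild non-degeneracy condition, which is automatic in the monoidal case and cannot be dropped in general. Lemay's theorem comes from the second and third rules (Rem \ref{rem:lemay}). The zero maps also come for free once there is a coweakening and the interchange rule holds (Lemma \ref{lem:zero}).

One might hope for more, namely that the Leibniz rule could simply be deleted from the definition of a differential category. This is false. We give a monoidal coalgebra modality and a Frobenius-twisted derivative which satisfies all the other axioms, on a category with no enrichment over commutative monoids. In fact, none of the three rules suffices alone (Prop \ref{prop:sharp}), so the main theorem gives exactly the sets of these rules that force additivity. We also examine what happens if one keeps $\nabla$ and discards only the monoidal structure. The linear rule and Fiore's chain rule for $\eta$ then still force an enrichment (Thm \ref{thm:bialg}), by a corrected form of convolution, while the linear rule alone does not (Ex \ref{ex:nochain}).

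Some of our tools are standard. Commutativity and associativity come from the Eckmann--Hilton argument \cite{EH62}. Garner and Sch\"appi \cite{GS16} use it to derive additivity from the existence of duals, and they also reduce to a question about the monoidal unit. Categories of linear maps in a context appear in \cite{CGLP22,Kol26}. Our results do not conflict with Ehrhard's coherent differentiation \cite{Ehr23}, which has only partial sums and does not ask for a map $\dd$ of the above type.

\textbf{Outline:} Section \ref{sec:back} contains background and two general lemmas on sums. Section \ref{sec:rule} introduces the constant multiple rule, and Section \ref{sec:main} proves the main theorem. Section \ref{sec:bialg} treats bialgebra modalities. Section \ref{sec:ex} contains the counterexamples, and Section \ref{sec:diff} gives the resulting axiomatizations.

\section{Coalgebra Modalities}\label{sec:back}

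We follow the terminology of \cite{Lem26} and treat a symmetric monoidal category $(\X,\ot,I,\sigma)$ as strict. Composition is diagrammatic and is written by juxtaposition, so $fg$ means $f$ followed by $g$. It binds more tightly than any other operation.

A \textbf{coalgebra modality} is a comonad $(\oc,\delta,\eps)$ with natural maps $\Delta:\oc A\to\oc A\ot\oc A$ and $\ee:\oc A\to I$ which make each $\oc A$ a cocommutative comonoid and $\delta$ a comonoid morphism. For $F:\oc A\to B$ and $G:\oc A\to C$ we write
\[ F^\sharp:=\delta\,\oc(F):\oc A\to\oc B,\qquad F*G:=\Delta(F\ot G):\oc A\to B\ot C. \]
The maps $F^\sharp$ are exactly the $\oc$-coalgebra morphisms $\oc A\to\oc B$. They include the maps $\oc(f)$ and they preserve $\Delta$ and $\ee$. We have $F^\sharp\eps=F$, and $HF^\sharp=(HF)^\sharp$ for every $\oc$-coalgebra morphism $H$.

The modality is \textbf{monoidal} if $\oc$ is a symmetric monoidal comonad, with structure maps $\mm:\oc A\ot\oc B\to\oc(A\ot B)$ and $\mm_I:I\to\oc I$ that are comonoid morphisms, and
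\[ \delta\,\oc(\Delta)=\Delta(\delta\ot\delta)\mm,\qquad \delta\,\oc(\ee)=\ee\,\mm_I. \]
A \textbf{bialgebra modality} is a coalgebra modality with natural maps $\nabla:\oc A\ot\oc A\to\oc A$ and $\uu:I\to\oc A$ which make each $\oc A$ a bicommutative bimonoid.

A category has \textbf{zero maps} if there are maps $0:A\to B$, for all $A$ and $B$, with $f0g=0$ for all $f,g$. Such a family is unique. A symmetric monoidal category is \textbf{pointed} if it has zero maps and $f\ot0=0$ for all $f$. An \textbf{additive enrichment} is an enrichment over commutative monoids. An \textbf{additive symmetric monoidal category} is one with an additive enrichment for which $\ot$ preserves sums and zeros in each variable. For a monoidal coalgebra modality on a category with zero maps, we have
\begin{equation}\label{eq:bang0}
\oc(0)=\delta\,\oc(\ee\,0)=\ee\,\mm_I\,\oc(0).
\end{equation}

A category has \textbf{weak products} if for all $B,C$ there are maps $p_1:P\to B$ and $p_2:P\to C$ through which every pair of maps $A\to B$, $A\to C$ factors, not necessarily uniquely. For example, if $\eta:A\to\oc A$ is natural and $\eta\eps=1$, we can take $P=\oc B\ot\oc C$ and
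\begin{equation}\label{eq:pair}
p_1=\eps\ot\ee,\qquad p_2=\ee\ot\eps,\qquad \pair{f,g}=\eta(\oc(f)*\oc(g)).
\end{equation}
This pairing also satisfies $h\pair{f,g}=\pair{hf,hg}$. The next lemma is a version of the Eckmann--Hilton argument; compare \cite[Prop 6]{GS16}.

\begin{lem}\label{lem:EH}
In a category with zero maps and weak products, there is at most one binary operation $+$ on the homsets which has $0$ as a two-sided unit and is preserved by composition on both sides. If it exists, it is an additive enrichment.
\end{lem}
\begin{proof}
Let $+$ and $+'$ be two such operations. Given parallel maps $f,g,h,k$, choose $a,b$ with $ap_1=f$, $ap_2=g$, $bp_1=h$, $bp_2=k$. Expanding $(a+b)(p_1+'p_2)$ in both orders gives
\[ (f+'g)+(h+'k)=(f+h)+'(g+k). \]
Taking $g=h=0$ shows that the operations agree. Taking $f=k=0$ then gives commutativity, and taking $h=0$ gives associativity.
\end{proof}

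\begin{lem}\label{lem:tensor}
Let a pointed symmetric monoidal category have an additive enrichment. Suppose there are maps $i_1,i_2:I\to T$ and $p_1,p_2:T\to I$ such that $i_jp_j=1$, $i_jp_l=0$ for $j\neq l$, and
\[ (i_1+i_2)\ot1_V=i_1\ot1_V+i_2\ot1_V\qquad\text{for all }V. \]
Then it is an additive symmetric monoidal category.
\end{lem}
\begin{proof}
Given $f,g:A\to B$, put $h=p_1\ot f+p_2\ot g$. Then $(i_1\ot1_A)h=f$ and $(i_2\ot1_A)h=g$, so $((i_1+i_2)\ot1_A)h=f+g$. Therefore
\[ (f+g)\ot1_C=((i_1+i_2)\ot1_{A\ot C})(h\ot1_C)=f\ot1_C+g\ot1_C. \]
Bilinearity follows by composition and symmetry.
\end{proof}

Finally, let $C$ be a cocommutative comonoid in $\X$. The category $\X[C]$ of \textbf{maps in context $C$} is the coKleisli category of $C\ot-$, so $\X[C](A,B)=\X(C\ot A,B)$. It is symmetric monoidal, with the context shared by comultiplication, and it is pointed or additive symmetric monoidal whenever $\X$ is. A comonoid morphism $C'\to C$ induces a strict symmetric monoidal functor $\X[C]\to\X[C']$ which is the identity on objects. In particular, there is a functor $\X\to\X[C]$ given by $f\mapsto\ee\ot f$.

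We say that $C$ \textbf{covers} $I$ if, for every $B$, the map $\ee\ot1:C\ot B\to B$ is the coequalizer of $\ee\ot1\ot1$ and $1\ot\ee\ot1:C\ot C\ot B\to C\ot B$. This holds whenever $\ee:C\to I$ is split epic, for then the coequalizer is split. For a monoidal coalgebra modality, $\oc I$ covers $I$ because $\mm_I\ee=1$.

\section{The Constant Multiple Rule}\label{sec:rule}

Fix a coalgebra modality and a natural transformation $\dd:\oc A\ot A\to\oc A$. In an additive symmetric monoidal category, $\dd$ is a \textbf{deriving transformation} \cite{BCS06,BCLS20} if it satisfies:
\begin{itemize}
\item[\ax{D.1}] Constant rule: $\dd\ee=0$.
\item[\ax{D.2}] Leibniz rule: $\dd\Delta=(\Delta\ot1)(1\ot\dd)+(\Delta\ot1)(1\ot\sigma)(\dd\ot1)$.
\item[\ax{D.3}] Linear rule: $\dd\eps=\ee\ot1$.
\item[\ax{D.4}] Chain rule: $\dd\delta=(\Delta\ot1)(\delta\ot\dd)\dd$.
\item[\ax{D.5}] Interchange rule: $(\dd\ot1)\dd=(1\ot\sigma)(\dd\ot1)\dd$.
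\end{itemize}
We then have a \textbf{differential category}, and a \textbf{differential linear category} if the modality is monoidal. In the latter case $\dd$ also satisfies the following rule \cite[Cor 7]{BCLS20}:
\begin{itemize}
\item[\ax{D.m}] Monoidal rule: $(1\ot\dd)\mm=((1*\eps)\ot1\ot1)(1\ot\sigma\ot1)(\mm\ot1\ot1)\dd$.
\end{itemize}
Whenever we assume \ax{D.m}, it is understood that the modality is monoidal. To this list we add a rule that makes sense in any pointed symmetric monoidal category:
\begin{itemize}
\item[\ax{D.c}] Constant multiple rule: if $g:C\to A$ and $f:A\to B$ satisfy $gf=0$, then
\[ (1\ot g)\,\dd\,(\oc(f)*1)=(\Delta\ot g)(\oc(f)\ot\dd). \]
\end{itemize}
It says that a factor which does not vary in the direction $g$ can be pulled out of the derivative in that direction. By cocommutativity, the same holds for a factor on the right. The Leibniz rule implies \ax{D.c}, since $(1\ot g)\dd\,\oc(f)=(\oc(f)\ot0)\dd=0$ kills one summand.

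\begin{lem}\label{lem:basic}
Let $\X$ be pointed. Then $\dd$ satisfies \ax{D.1}. If it satisfies \ax{D.3} and \ax{D.c}, then for $g:C\to W$, $p:W\to B$ and $q:W\to B'$ we have
\begin{equation}\label{eq:bil}
(1\ot g)\,\dd\,(\eps p*\eps q)=\begin{cases}\eps p\ot gq&\text{if }gp=0,\\ \sigma(gp\ot\eps q)&\text{if }gq=0.\end{cases}
\end{equation}
\end{lem}
\begin{proof}
By naturality, $\dd\ee=\dd\,\oc(0)\ee=(\oc(0)\ot0)\dd\ee=0$. If $gp=0$, then \ax{D.c} turns the left side of \eqref{eq:bil} into $(\Delta\ot g)(\eps p\ot\dd\eps q)$, which is $\eps p\ot gq$ by \ax{D.3}. The other case is symmetric.
\end{proof}

Pointedness need not be assumed when there is a coweakening.

\begin{lem}\label{lem:zero}
Suppose that $\uu:I\to\oc A$ is natural with $\uu\ee=1$, and that $\dd$ satisfies \ax{D.3} and \ax{D.5}. Then $\X$ is pointed.
\end{lem}
\begin{proof}
Put $\eta=(\uu\ot1)\dd$ and $n_A=\eta\ee:A\to I$. By naturality, the maps $0_{A,B}:=n_A\uu\eps$ are zero maps. Precomposing \ax{D.5} with $\uu\ot1\ot1$ and postcomposing with $\eps$ gives $n_B\ot1_B=1_B\ot n_B$. Precomposing this with $0_{A,B}\ot1_B$ gives $n_A\ot1_B=(1_A\ot n_B)0_{A,B}=0$. So $0\ot f=(n\ot1)(\uu\eps\ot f)=0$.
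\end{proof}

In the monoidal case, the constant multiple rule follows from the other two. The proof is modelled on the Seely isomorphism.

\begin{prop}\label{prop:mc}
If $\X$ is pointed and $\dd$ satisfies \ax{D.3}, \ax{D.4} and \ax{D.m}, then it satisfies \ax{D.c}.
\end{prop}
\begin{proof}
Let $P=\oc B\ot\oc A$, with its comultiplication $\Delta_P$. For $H:P\to W$ put $\widehat H=(\delta\ot\delta)\mm\,\oc(H)$. Applying \ax{D.4} and then \ax{D.m} gives
\begin{equation}\label{eq:param}
(1\ot\dd)\widehat H=(\Delta_P\ot1)\big(\widehat H\ot(1\ot\dd)H\big)\dd.
\end{equation}
The map $\eta=(\mm_I\oc(0)\ot1)\dd$ is natural and $\eta\eps=1$, so the pairing \eqref{eq:pair} is available. Take $H=\pair{p_1,p_2}:P\to P$. Then $\widehat H$ is a comonoid morphism with $\widehat H\,\oc(p_1)=1\ot\ee$ and $\widehat H\,\oc(p_2)=\ee\ot1$. So $\widehat H(\oc(p_1)*\oc(p_2))=1$, and $\widehat H$ is monic. By \ax{D.1} and \ax{D.3} we have $(1\ot\dd)H=(\ee\ot\ee\ot1)\pair{0,1}$, so \eqref{eq:param} becomes $(1\ot\dd)\widehat H=(\widehat H\ot\pair{0,1})\dd$.

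Now let $gf=0$ and put $F=\oc(f)*1:\oc A\to P$. Then $F\widehat H=\delta\,\oc(FH)=\oc\pair{f,1}$ and $g\pair{0,1}=g\pair{f,1}$. Hence
\[ (F\ot g)(1\ot\dd)\widehat H=(\oc\pair{f,1}\ot g\pair{f,1})\dd=(1\ot g)\dd\,\oc\pair{f,1}=(1\ot g)\dd F\widehat H. \]
Cancelling $\widehat H$ gives \ax{D.c}.
\end{proof}

\section{Additive Enrichment}\label{sec:main}

We can now state the main result. Observe that the three terms of \ax{D.2} are maps $A\to\oc A\ot\oc A$ in $\X[\oc A]$, so the Leibniz rule needs only sums in context $\oc A$.

\begin{thm}\label{thm:main}
Let $\X$ be a pointed symmetric monoidal category with a coalgebra modality. Let $\dd:\oc A\ot A\to\oc A$ be a natural transformation which satisfies \ax{D.3} and any two of \ax{D.4}, \ax{D.c}, \ax{D.m}.
\begin{enumerate}
\item[(i)] For every $A$, the category $\X[\oc A]$ has exactly one additive enrichment. It makes $\X[\oc A]$ an additive symmetric monoidal category, in which $\dd_A$ satisfies \ax{D.2}.
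\item[(ii)] If some $\oc A$ covers $I$, then $\X$ is an additive symmetric monoidal category in exactly one way, and $\dd$ satisfies \ax{D.1} and \ax{D.2}. This applies whenever some $\ee_A$ is split epic, and in particular whenever the modality is monoidal.
\end{enumerate}
\end{thm}

The proof occupies the rest of this section. By Prop \ref{prop:mc}, we may assume \ax{D.3}, \ax{D.c}, and one of \ax{D.4} and \ax{D.m}. The modality, the transformation $\dd$ and these rules all extend to the idempotent completion of $\X$. So in constructing the sums we may assume that $\X$ has a zero object $O$.

We have no map $I\to\oc A$ at which to differentiate, so we adjoin one. Put
\[ Z=\oc O,\qquad \Y=\X[Z]. \]
We regard maps of $\X$ as maps of $\Y$, and call them \textbf{plain}. For a map $f:A\to B$ of $\Y$, let $\bar f:Z\ot A\to B$ be the underlying map of $\X$. Let $z:I\to Z$ be the map of $\Y$ with $\bar z=1_Z$. Then $z\Delta=z\ot z$, $z\ee=1$, and $f=(z\ot1)\bar f$ for every $f$. In $\Y$ we define
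\[ \uu:=z\,\oc(0):I\to\oc A,\qquad \eta:=(\uu\ot1)\dd:A\to\oc A. \]
These are natural with respect to plain maps, and $\uu\ee=1$, $\uu\eps=0$, $\eta\ee=0$, $\eta\eps=1$. Writing $g=(z\ot1)\bar g$ shows that \ax{D.c} and \eqref{eq:bil} hold for all maps $g$ of $\Y$, provided that $f,p,q$ are plain. If the modality is monoidal, then $\ee:Z\to I$ is invertible by \eqref{eq:bang0}. In that case we identify $\Y$ with $\X$, and every map is plain.

In general, $\oc$ is not defined on all maps of $\Y$. We get around this by using the copy of the context that $\oc A$ itself carries. Let $\gamma=\oc(0)*1:\oc A\to Z\ot\oc A$. For $F:\oc A\ot R\to B$ in $\Y$, define the plain map
\[ F^\flat:=(\gamma\ot1)\bar F. \]
The map $\gamma$ is a coassociative and counital coaction, and $H\gamma=\gamma(1\ot H)$ for every $\oc$-coalgebra morphism $H:\oc A'\to\oc A$. It follows that $F^\flat=F$ for plain $F$, and that
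\begin{equation}\label{eq:flat}
(Fh)^\flat=(F^\flat h)^\flat,\qquad (Fp)^\flat=F^\flat p,\qquad ((H\ot1)F)^\flat=(H\ot1)F^\flat
\end{equation}
for all $h$ in $\Y$, all plain $p$, and all such $H$. For $k:A\to B$ in $\Y$, define the $\oc$-coalgebra morphism
\[ k^{\oc}:=\big((\eps k)^\flat\big)^\sharp:\oc A\to\oc B. \]
By \eqref{eq:flat}, we have $(hk)^{\oc}=h^{\oc}k^{\oc}$, and $k^{\oc}=\oc(k)$ for plain $k$. Call a map $x:R\to\oc A\ot S$ of $\Y$ \textbf{based} if $x(\gamma\ot1)=z\ot x$. In that case $xF=xF^\flat$ for all $F$.

\begin{lem}\label{lem:based}
\begin{enumerate}
\item[(i)] The maps $\uu$ and $\eta$ are based. If $x:R\to\oc A\ot A$ is based, then so is $x\dd$.
\item[(ii)] If $x:R\to\oc A$ is based, then $x(F*G)=x(F^\flat*G^\flat)$, and $x(H*G)$ is based for every $\oc$-coalgebra morphism $H$.
\item[(iii)] For every $k$ in $\Y$, we have $\dd k^{\oc}=\big((k^{\oc}\ot k)\dd\big)^\flat$ and $k\eta=\eta k^{\oc}$.
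\end{enumerate}
\end{lem}
\begin{proof}
For (i), $\uu$ is based because $z\Delta=z\ot z$. The rest follows from $\dd\gamma=(\gamma\ot1)(1\ot\dd)$, which is \ax{D.c} with $g=1$ and $f=0$. For (ii), $x\Delta$ is based by coassociativity, and $x\Delta=x\Delta\sigma$. Both claims follow.

In the monoidal case, (iii) is naturality. Otherwise we have the chain rule. Put $K=(\eps k)^\flat=\gamma(1\ot\eps)\bar k$. By the formula for $\dd\gamma$ and \ax{D.3}, we have $\dd K=(\oc(0)\ot1)\bar k$. So \ax{D.4} gives
\[ \dd k^{\oc}=(\Delta\ot1)(k^{\oc}\ot\dd K)\dd=(\Delta\ot1)\big(k^{\oc}\ot(\oc(0)\ot1)\bar k\big)\dd=\big((k^{\oc}\ot k)\dd\big)^\flat. \]
Also $\uu k^{\oc}=\uu$, since there is only one $\oc$-coalgebra morphism $\oc O\to\oc B$. As $\uu\ot1$ is based, we get $\eta k^{\oc}=(\uu k^{\oc}\ot k)\dd=k\eta$.
\end{proof}

So $\Y$ has weak products, with the plain projections of \eqref{eq:pair} and the pairing $\pair{f,g}:=\eta(f^{\oc}*g^{\oc})$. This pairing satisfies $h\pair{f,g}=\pair{hf,hg}$. In particular $\pair{F,G}=\pair{F,G}\pair{p_1,p_2}$, and so \eqref{eq:flat} gives
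\begin{equation}\label{eq:pairflat}
\pair{F,G}^\flat=\big(\pair{F,G}^\flat\pair{p_1,p_2}\big)^\flat=\pair{F^\flat,G^\flat}^\flat.
\end{equation}

\begin{prop}\label{prop:sum}
The category $\Y$ has an additive enrichment, and
\begin{equation}\label{eq:prod}
\eta\Delta=\eta\ot\uu+\uu\ot\eta.
\end{equation}
\end{prop}
\begin{proof}
Let $W=\oc I\ot\oc B$ be the weak product of $I$ and $B$, with projections $p:W\to I$ and $q:W\to B$. For $f:A\to B$ in $\Y$, put $f^\circ=\pair{\ee,\eps f}^\flat:\oc A\to W$. Thus $f^\circ p=\ee$ and $f^\circ q=(\eps f)^\flat$. We define
\[ f+g:=\eta\,\big((f^\circ)^\sharp*g^\circ\big)\,\dd\,(\eps p*\eps q) \]
and check the hypotheses of Lemma \ref{lem:EH}.

\emph{Right unit.} Since $0^\circ q=0$, the second case of \eqref{eq:bil} gives
\[ f+0=\eta(\ee*f^\circ q)=\eta(\eps f)^\flat=\eta\eps f=f. \]

\emph{Left unit.} Let $i=\pair{1,0}:I\to W$. Then $0^\circ=(\ee i)^\flat=\oc(0)\bar\imath$, so $(0^\circ)^\sharp=\oc(0)\bar\imath^{\,\sharp}$. Since $\eta$ is based,
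\[ \eta\big((0^\circ)^\sharp*g^\circ\big)=z\bar\imath^{\,\sharp}\ot\eta g^\circ=z\bar\imath^{\,\sharp}\ot\pair{0,g}. \]
The first case of \eqref{eq:bil} now gives $0+g=z\bar\imath p\ot g=ip\ot g=g$.

\emph{Precomposition.} By \eqref{eq:flat} and \eqref{eq:pairflat}, we have $h^{\oc}f^\circ=\pair{\ee,(\eps h)^\flat f}^\flat=(hf)^\circ$. Since $h\eta=\eta h^{\oc}$ and $h^{\oc}$ is a $\oc$-coalgebra morphism, it follows that $h(f+g)=hf+hg$.

\emph{Postcomposition.} Let $h:B\to B'$, let $(W',p',q')$ be the weak product of $I$ and $B'$, and put $k=\pair{p,qh}:W\to W'$. By \eqref{eq:flat}, we have $(f^\circ k)^\flat=(fh)^\circ$, and hence $(f^\circ)^\sharp k^{\oc}=((fh)^\circ)^\sharp$. The map $x=\eta((f^\circ)^\sharp*g^\circ)$ is based, and so is $x\dd$. Using Lemma \ref{lem:based}, we compute:
\begin{align*}
fh+gh&=x(k^{\oc}\ot k)\,\dd\,(\eps p'*\eps q')=x\dd\,k^{\oc}(\eps p'*\eps q')\\
&=x\dd\big((\eps kp')^\flat*(\eps kq')^\flat\big)=x\dd(\eps p*\eps qh)=(f+g)h.
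\end{align*}

So $+$ is an additive enrichment. Since $\eta$ is based, we have $\pair{0,1}=\uu\ot\eta$ and $\pair{1,0}=\eta\ot\uu$. Their sum $w$ satisfies $w=w\pair{p_1,p_2}=\pair{wp_1,wp_2}=\pair{1,1}=\eta\Delta$, which is \eqref{eq:prod}.
\end{proof}

It remains to see that $\ot$ is bilinear, which is not automatic (Lemma \ref{lem:AB}). The idea is to compute the mixed second derivative of $(t,x)\mapsto(1,t)\ot(1,t)\ot x$ in two ways.

\begin{prop}\label{prop:bilinear}
The category $\Y$ is an additive symmetric monoidal category.
\end{prop}
\begin{proof}
We apply Lemma \ref{lem:tensor} to $T=\oc I\ot\oc I$, with $i_1=\eta_I\ot\uu_I$, $i_2=\uu_I\ot\eta_I$ and the projections \eqref{eq:pair}. It is enough to find one map $\iota:I\to T$ such that
\begin{equation}\label{eq:key}
\iota\ot1_V=\eta_I\ot\uu_I\ot1_V+\uu_I\ot\eta_I\ot1_V\qquad\text{for all }V,
\end{equation}
since the case $V=I$ then shows that $\iota=i_1+i_2$.

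\emph{Suppose that \ax{D.4} holds.} Let $W=\oc V$, and put
\begin{gather*}
P=\oc(\ee_V):\oc W\to\oc I,\qquad Q=\eps_W\eps_V:\oc W\to V,\\
y=\eta_V\eta_W:V\to\oc W,\qquad t=\uu_V\eta_W:I\to\oc W,\qquad \partial=(1\ot\uu_V)\dd:\oc W\to\oc W.
\end{gather*}
Writing $\uu$ for $\uu_W$, we have $\uu\partial=t$ and
\[ yP=0,\quad tP=\eta_I,\quad \uu P=\uu_I,\quad yQ=1,\quad tQ=0,\quad \uu Q=0. \]
By \eqref{eq:prod}, $y\Delta=y\ot\uu+\uu\ot y$ and $t\Delta=t\ot\uu+\uu\ot t$. Since $\uu_V\eps_V=0$, the rule \ax{D.c} gives $\partial(G*Q)=\partial G*Q$ for any $G$. Hence
\begin{equation}\label{eq:first}
y\partial(G*Q)=y\partial G\ot\uu Q+\uu\partial G\ot yQ=tG\ot1_V.
\end{equation}
Put $H=P*Q$. Taking $G=P*P=P\Delta$ in \eqref{eq:first} gives
\[ y\partial(P*H)=\eta_I\Delta\ot1_V. \]
On the other hand, $P*H=\delta(\eps P*\eps H)$, and the chain rule gives
\[ y\partial\delta=y\Delta(\delta\ot\partial)\dd=(y\delta\ot t)\dd+(\uu\delta\ot y\partial)\dd. \]
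Now $tH=tP\ot\uu Q+\uu P\ot tQ=0$, and $y\partial P=(yP\ot\uu_V\ee)\dd=0$. So \eqref{eq:bil} applies to both summands, and
\[ y\partial(P*H)=tP\ot yH+\uu P\ot y\partial H. \]
Here $yH=\uu_I\ot1_V$, and $y\partial H=\eta_I\ot1_V$ by \eqref{eq:first}. This proves \eqref{eq:key} with $\iota=\eta_I\Delta$.

\emph{Suppose that \ax{D.m} holds}, so that $\Y=\X$. Put $y=\uu_I\delta:I\to\oc\oc I$, and let
\[ p=\ee\ot1:\oc V\ot\oc I\to\oc I,\qquad q=(\eps\ot1)\sigma:\oc V\ot\oc I\to\oc I\ot V. \]
Consider $\Phi=\big(\eta_V\delta\ot(y\ot\eta_I)\dd\big)\mm(\eps p*\eps q)$. We know that $\mm$ is a comonoid morphism, that $\mm\eps=\eps\ot\eps$, and that $\eta_V\delta(\eps\ee*\eps\eps)=\eta_V(\ee*\eps)=1_V$. Hence $\Phi=\iota\ot1_V$, where $\iota=(y\ot\eta_I)\dd(\eps*\eps)$. On the other hand, \ax{D.m} and \eqref{eq:prod} give
\[ \Phi=\big((\eta_V\delta\ot y)\mm\ot\uu_V\ot\eta_I\big)\dd(\eps p*\eps q)+\big((\uu_V\delta\ot y)\mm\ot\eta_V\ot\eta_I\big)\dd(\eps p*\eps q). \]
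Since $(\uu_V\ot\eta_I)q=0$ and $(\eta_V\ot\eta_I)p=0$, formula \eqref{eq:bil} evaluates these summands to $\eta_I\ot\uu_I\ot1_V$ and $\uu_I\ot\eta_I\ot1_V$. This proves \eqref{eq:key} again.
\end{proof}

\begin{proof}[Proof of Thm \ref{thm:main}]
(i) The category $\Y[\oc A]=\X[Z\ot\oc A]$ is an additive symmetric monoidal category by Prop \ref{prop:bilinear}. The operation $\flat$ is the strict symmetric monoidal functor $\Y[\oc A]\to\X[\oc A]$ induced by the comonoid morphism $\gamma$, and it is surjective on homsets. Since $F+G=\pair{F,G}(p_1+p_2)$, equations \eqref{eq:flat} and \eqref{eq:pairflat} show that $(F+G)^\flat$ depends only on $F^\flat$ and $G^\flat$. So the sums descend, and $\X[\oc A]$ is an additive symmetric monoidal category. The maps $\pair{F,G}^\flat$ show that $\oc B\ot\oc C$ is a weak product in $\X[\oc A]$, also before splitting idempotents. Thus the enrichment is unique by Lemma \ref{lem:EH}.

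For the Leibniz rule, put $i_1=\pair{1,0}$, $i_2=\pair{0,1}$ and $k=i_1+i_2:A\to\oc A\ot\oc A$. Then $k^{\oc}\oc(p_j)=(kp_j)^{\oc}=1$, so $\Delta=k^{\oc}(\oc(p_1)*\oc(p_2))$. Lemma \ref{lem:based}(iii) and bilinearity in $\Y$ give
\[ \dd\Delta=\Big(\sum_{j=1,2}(k^{\oc}\ot i_j)\,\dd\,(\oc(p_1)*\oc(p_2))\Big)^\flat. \]
Since $i_2p_1=0$, the rule \ax{D.c} shows that the summand for $j=2$ is
\[ (k^{\oc}\Delta\ot i_2)(\oc(p_1)\ot\dd\,\oc(p_2))=(\Delta\ot1)(1\ot\dd). \]
Symmetrically, the summand for $j=1$ is $(\Delta\ot1)(1\ot\sigma)(\dd\ot1)$. So \ax{D.2} holds in $\X[\oc A]$.

(ii) Let $C=\oc A$ cover $I$. The two projections $C\ot C\to C$ induce functors $\pi_1,\pi_2:\X[C]\to\X[C\ot C]$. We can identify $\X[C\ot C]$ with $(\X[C])[C]$ in two ways, and this gives it two additive enrichments, one preserved by $\pi_1$ and the other by $\pi_2$. It also inherits weak products from $\X[C]$. So the two enrichments agree by Lemma \ref{lem:EH}, and both functors are additive. The covering condition says that each homset of $\X$ is the equalizer of $\pi_1$ and $\pi_2$ on the corresponding homset of $\X[C]$. Hence $\X$ is a symmetric monoidal subcategory of $\X[C]$ that is closed under sums and zeros, and so it is an additive symmetric monoidal category.

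Finally, any such structure on $\X$ induces an additive enrichment of each $\X[\oc B]$, which must be the one from (i). This gives \ax{D.2} in $\X$. It also gives uniqueness, because $\X\to\X[C]$ is faithful. The rule \ax{D.1} holds by Lemma \ref{lem:basic}.
\end{proof}

\section{Bialgebra Modalities Revisited}\label{sec:bialg}

In this section we keep the bialgebra structure and work with a natural transformation $\eta:A\to\oc A$. Of the three axioms for a codereliction used in \cite[Thm 8.1]{Lem26}, two do not mention $\mm$:
\[ \ax{cd.3}\quad\eta\eps=1,\qquad\qquad \ax{cd.4}\quad\eta\delta=(\uu\delta\ot\eta\eta)\nabla. \]
By naturality, the maps $0=\eta\ee\uu\eps$ are zero maps, and $\eta\ee=0$ and $\uu\eps=0$. Lemay's sum is the convolution $\eta(\oc(f)*\oc(g))\nabla\eps$. The proof that $0$ is a unit for it uses $\oc(0)=\ee\uu$, which can fail for non-monoidal modalities. We repair this by translating before we convolve.

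\begin{thm}\label{thm:bialg}
Let $\X$ be a symmetric monoidal category with a bialgebra modality and a natural transformation $\eta$ satisfying \ax{cd.3} and \ax{cd.4}. Then $\X$ has exactly one additive enrichment.
\end{thm}
\begin{proof}
By naturality, the map $o=\uu_A\delta\,\oc(\ee_A):I\to\oc I$ does not depend on $A$, and $o\,\oc(0)=\uu\delta\,\oc(\eps0)=\uu$. Define natural transformations
\[ E=(o\,\oc(\uu)\ot\oc(\eta))\nabla\eps:\oc A\to\oc A,\qquad \chi=(o\ot\oc(0))\nabla\eps:\oc A\to I. \]
Naturality of $\nabla$ and $\eps$ gives
\[ E\eps=(o\,\oc(\uu\eps)\ot\oc(\eta\eps))\nabla\eps=\eps,\qquad \oc(0)E=(o\ot\oc(0))\nabla\,\oc(\uu)\eps=\chi\uu. \]
The map $\tau=(\uu\delta\ot\oc(\eta))\nabla:\oc A\to\oc\oc A$ is a comonoid morphism, and it satisfies $\tau\,\oc(\eps)=1$ and $\tau\,\oc(\ee)\eps=\chi$. The rule \ax{cd.4} says that $\eta\delta=\eta\tau$. Postcomposing with $\oc(\eps)\eps*\oc(\ee)\eps$ therefore gives
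\[ 1=\eta(\eps*\ee)=\eta(\eps*\chi). \]
Now define $f+g:=\eta\big(\oc(f)E*\oc(g)E\big)\nabla\eps$. By naturality, this operation is commutative and is preserved by composition on both sides. Moreover,
\[ f+0=\eta(\oc(f)E*\chi\uu)\nabla\eps=\eta(\oc(f)E\eps*\chi)=\eta(\eps*\chi)f=f. \]
Since $\X$ has the weak products \eqref{eq:pair}, Lemma \ref{lem:EH} finishes the proof.
\end{proof}

The monoidal product need not be bilinear here, as the identity modality on $(\mathsf{Vect},\oplus)$ with $\eta=1$ shows. For bilinearity we return to the main theorem.

\begin{cor}\label{cor:bialg}
Let $\X$ be a symmetric monoidal category with a bialgebra modality and a natural transformation $\eta$. Suppose that $\dd=(1\ot\eta)\nabla$ satisfies \ax{D.3} and \ax{D.4}, and that $\eta(\oc(0)*1)=\uu\ot\eta$. Then $\X$ is an additive symmetric monoidal category in exactly one way, and $\dd$ is a deriving transformation.
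\end{cor}
\begin{proof}
The rule \ax{D.5} holds because $\nabla$ is associative and commutative, so $\X$ is pointed by Lemma \ref{lem:zero}. If $gf=0$, then $g\eta(\oc(f)*1)=\eta(\oc(0)*\oc(g))=\uu\ot g\eta$. Since $\oc(f)*1$ is a monoid morphism, this gives \ax{D.c}. As $\uu\ee=1$, Thm \ref{thm:main}(ii) applies.
\end{proof}

The last hypothesis of Cor \ref{cor:bialg} is necessary for the conclusion, as it follows from the Leibniz rule. We do not know whether it can be omitted if one asks only for bilinearity.

\begin{rem}\label{rem:lemay}
Let us derive \cite[Thm 5.1]{Lem26} from Thm \ref{thm:main}. Its hypotheses give a bialgebra modality which is also a monoidal coalgebra modality, and a natural $\eta$ with $\eta\eps=1$, such that
\begin{gather*}
(1\ot\eta)\mm=(\eps\ot1)\eta,\qquad (\uu\ot1)\mm=\ee\uu,\\
(1\ot\nabla)\mm=(\Delta\ot1\ot1)(1\ot\sigma\ot1)(\mm\ot\mm)\nabla.
\end{gather*}
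Put $\dd=(1\ot\eta)\nabla$. The first and third equations give \ax{D.m}. The second, precomposed with $\eta$ and postcomposed with $\eps$, gives $\uu\eps\ot1=0$, so $\X$ is pointed. By \eqref{eq:bang0} and $\uu=\uu\,\oc(0)$, we get $\oc(0)=\ee\uu$. So \ax{D.c} holds as in Cor \ref{cor:bialg}, and convolution has unit $0$, which makes it an additive enrichment by Lemma \ref{lem:EH}. Since $L=\dd\eps$ is natural,
\[ L=(\oc\pair{1,0}\ot\pair{0,1})L(p_1+p_2)=(1\ot0)L+(\oc(0)\ot1)L=\ee\ot1, \]
which is \ax{D.3}. So Thm \ref{thm:main}(ii) applies, and by Lemma \ref{lem:EH} its sums are given by convolution. The further axioms of \cite{Lem26}, that $\nabla$ and $\uu$ are $\oc$-coalgebra morphisms, were not used.
\end{rem}

\section{Separating Examples}\label{sec:ex}

We now show that the hypotheses of Thm \ref{thm:main} cannot be reduced. It is convenient to reverse all arrows, so that modalities become monads.

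Let $k=\mathbb F_2$. Let $\mathbb T$ be the category of pairs $(V,M)$ of $k$-vector spaces, with unit $(k,0)$ and
\[ (V,M)\ot(W,N)=\big(V\ot W,\ (M\ot W)\oplus(V\ot N)\big). \]
A commutative monoid in $\mathbb T$ is a commutative algebra together with a module. The free one on $(V,M)$ is $S(V,M)=(SV,SV\ot M)$, where $SV$ is the symmetric algebra. An additive symmetric monoidal category with finite biproducts and a free exponential modality is a differential linear category \cite[Thm 21]{Lem21}, so $\mathbb T^{\mathrm{op}}$ is one. We write $\mu:SS\to S$ for the monad multiplication, $\lambda:S\ot S\to S$ for the monoid multiplication, and $\partial:S(A)\to S(A)\ot A$ for the usual derivation. These are the duals of $\delta$, $\Delta$ and $\dd$.

Let $\mathbb A$ be the following category. An object is a tuple $(V;M_1,\dots,M_n)$ of vector spaces, with $n\geq0$. A map to $(W;N_1,\dots,N_l)$ is a linear map $V\to W$ together with a matrix, whose $(i,j)$ entry is a \emph{formal} finite sum of linear maps $M_i\to N_j$. Here the zero linear map is identified with the empty sum, and there is no other cancellation. Composition is by matrix multiplication. We put
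\[ (V;(M_i))\ot(W;(N_j))=(V\ot W;(M_i\ot W),(V\ot N_j)),\qquad S(V;(M_i))=(SV;(SV\ot M_i)), \]
and these operations act on maps term by term. Evaluating the formal sums gives a functor $\mathbb A\to\mathbb T$ which sends $(V;(M_i))$ to $(V,\bigoplus_iM_i)$ and preserves $\ot$ and $S$.

Call a map \textbf{thin} if each entry has at most one term, and \textbf{monomial} if each row has at most one term in total. Every map in $\mathbb T$ between the images of two objects has a unique thin lift. So \emph{an equation between thin maps can be checked in $\mathbb T$}. The monomial maps form a subcategory $\mathbb B$ which is closed under $\ot$ and $S$.

\begin{lem}\label{lem:AB}
The categories $\mathbb A^{\mathrm{op}}$ and $\mathbb B^{\mathrm{op}}$ are pointed symmetric monoidal categories, on which $S$ is a monoidal coalgebra modality with a natural section $\eta$ of $\eps$. The category $\mathbb B^{\mathrm{op}}$ has no additive enrichment. The category $\mathbb A^{\mathrm{op}}$ has exactly one, and $\ot$ is not bilinear for it.
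\end{lem}
\begin{proof}
The coherence isomorphisms, the structure maps of the modality, and the dual of the codereliction all have monomial lifts. Indeed, each sends the summand containing a given $M_i$ into a single summand. So their equations, and their naturality on $\mathbb B$, are inherited from $\mathbb T$. Once the first components of the maps are fixed, both sides of a naturality square are additive in the matrices. So naturality on $\mathbb A$ reduces to the case of at most one term, which is monomial. Pointedness is clear.

Let $N=(0;k)$ and $N_2=(0;k,k)$, with inclusions $i_1,i_2:N\to N_2$ and projections $p_1,p_2$. Any additive enrichment would satisfy $(i_1+i_2)p_1=1=(i_1+i_2)p_2$, which is impossible for a monomial map. So $\mathbb B$ has none. The category $\mathbb A$ is enriched by adding first components and concatenating formal sums, and this is its only enrichment by \eqref{eq:pair} and Lemma \ref{lem:EH}. But $(1_I+1_I)\ot1_N=0\ot1_N=0$, whereas $1_N+1_N\neq0$.
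\end{proof}

\begin{prop}\label{prop:sharp}
For each one of \ax{D.4}, \ax{D.c} and \ax{D.m}, there is a monoidal coalgebra modality on a pointed symmetric monoidal category $\X$, and a natural $\dd$ satisfying that rule as well as \ax{D.1}, \ax{D.3} and \ax{D.5}, such that $\X$ cannot be made into an additive symmetric monoidal category.
\end{prop}
\begin{proof}
The rule \ax{D.1} always holds, by Lemma \ref{lem:basic}.

\emph{The monoidal rule.} On $\mathbb B^{\mathrm{op}}$ take $\dd=\ee\ot\eta$. The rule \ax{D.3} is clear, and both sides of \ax{D.5} vanish. The rule \ax{D.m} reduces to $(1\ot\eta)\mm=(\eps\ot1)\eta$, which holds for the codereliction of $\mathbb T^{\mathrm{op}}$.

\emph{The chain rule.} Every commutative monoid in $\mathbb T$ has a Frobenius endomorphism $\phi$, which squares elements of the algebra and is zero on the module. It commutes with all monoid morphisms. Put $\partial'=\partial(\phi\ot1)$. This is natural, and it satisfies the linear rule because $\phi$ preserves the unit. Since $\phi\partial=0$, both sides of the interchange rule vanish. Since $\mu$ is a monoid morphism, the chain rule for $\partial$ gives
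\[ \mu\partial'=\partial(\mu\ot\partial)(\lambda\phi\ot1)=\partial(\phi\mu\ot\partial')(\lambda\ot1)=\partial'(\mu\ot\partial')(\lambda\ot1), \]
which is the chain rule for $\partial'$. On $SV\ot M_i$, the map $\partial'$ is $r\ot m\mapsto r^2\ot m$, which lands in a single summand. So $\partial'$ has a monomial lift, and this gives the required $\dd$ on $\mathbb B^{\mathrm{op}}$.

\emph{The constant multiple rule.} On $\mathbb A^{\mathrm{op}}$ take the thin lift of $\partial$. Each of its rows has two terms, in different columns: one differentiates the factor $SV$, and the other is the identity of $SV\ot M_i$. Both sides of \ax{D.3} and \ax{D.5} are thin, so these rules hold. The same is true of the naturality square for a map with at most one term, so the lift is natural.

For \ax{D.c}, let $f:B\to A$ and $g:A\to C$ be maps of $\mathbb A$ with $fg=0$. We must compare $(S(f)\ot1)\lambda\partial(1\ot g)$ with $(S(f)\ot\partial)(\lambda\ot g)$. Let $f_0,g_0$ be the first components, and write $\tilde r$ for the image of $r$ under $S(f_0)$. The derivation $\partial_g=\partial(1\ot g_0)$ kills every $\tilde r$, so both sides have first component $r\ot r'\mapsto\tilde r\,\partial_g(r')$. Since formal sums do not cancel, each term of $f$ composes to zero with each term of $g$. It follows that, in a row coming from $B$, both sides have just the terms
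\[ r\ot m\ot r'\mapsto\tilde r\,\partial_g(r')\ot\varphi(m), \]
one for each term $\varphi$ of $f$ in that row. In a row coming from $A$, both sides have the term $r\ot r'\ot m\mapsto\tilde r\,\partial_g(r')\ot m$, together with one term $r\ot r'\ot m\mapsto\tilde rr'\ot\psi(m)$ for each term $\psi$ of $g$ in that row. So the two sides agree.

In all three cases, Lemma \ref{lem:AB} gives the conclusion.
\end{proof}

\begin{exa}
The remaining hypotheses of Thm \ref{thm:main} are also needed.
\begin{enumerate}
\item[(i)] On $\mathbb B^{\mathrm{op}}$, the transformation $\dd=0$ satisfies \ax{D.4}, \ax{D.5}, \ax{D.c} and \ax{D.m}. So the linear rule cannot be dropped.
\item[(ii)] On the poset $\{0<1\}$ with binary meets, the identity is a monoidal coalgebra modality, and \ax{D.3}, \ax{D.4}, \ax{D.5} and \ax{D.m} hold trivially. One homset is empty, so pointedness cannot be dropped.
\item[(iii)] On pointed sets with the smash product, the comonad which is constant at the zero object (compare \cite[Sec 1]{GL25}) trivially satisfies \ax{D.3}, \ax{D.4}, \ax{D.5} and \ax{D.c}. Pointed sets have no additive enrichment, so the covering condition cannot be dropped from part (ii) of the theorem.
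\end{enumerate}
\end{exa}

Our last example shows that \ax{cd.4} cannot be dropped from Thm \ref{thm:bialg}.

\begin{exa}\label{ex:nochain}
Let $\oc$ be the free exponential modality on $k$-vector spaces, with its bialgebra structure and codereliction. Injective linear maps split, so we may regard $\oc K$ as a subspace of $\oc V$ whenever $K\subseteq V$. Let $\mathbb G$ have as objects the triples $(V,V_0,\mathcal K)$, where $\mathcal K$ is a set of subspaces of $V$ and $V_0\in\mathcal K$. A map $(V,V_0,\mathcal K)\to(W,W_0,\mathcal L)$ is a linear map which sends $V_0$ into $W_0$ and each member of $\mathcal K$ into some member of $\mathcal L$. The monoidal product is $(V\ot W,V_0\ot W_0,\{K\ot L\})$, with unit $(k,k,\{k\})$. Define
\[ \oc'(V,V_0,\mathcal K)=\big(\oc V_0\oplus\oc V,\ \ \oc V_0\oplus\oc V_0,\ \ \{\oc V_0\oplus\oc V_0\}\cup\{0\oplus\oc K: K\in\mathcal K\}\big). \]
Take the direct sum of the two comonoid structures. Let the dereliction be $\eps$ on each summand, and let the digging be $\delta\,\oc(\mathrm{in}_1)\oplus\delta\,\oc(\mathrm{in}_2)$. The axioms of a coalgebra modality hold on each summand. Define a multiplication, with unit $(\uu,0)$, by
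\[ (a,b)(a',b')=\big(aa',\ \ee(a)b'+\ee(a')b+\ee(b)\ee(b')\uu\big). \]
It is natural, commutative and associative, and it is a comonoid morphism on each of the four summands. All these maps respect the chosen subspaces, as does $\eta'=(0,\eta)$. So $\oc'$ is a bialgebra modality on $\mathbb G$, and $\eta'$ satisfies \ax{cd.3}.

Now let $\ell_1,\ell_2$ be the axes of $k^2$, and consider the two inclusions $(k,0,\{0,k\})\to(k^2,0,\{0,\ell_1,\ell_2\})$. Composing with the two projections shows that their sum would have to be the diagonal, which is not a map of $\mathbb G$. So $\mathbb G$ has no additive enrichment.
\end{exa}

\section{Differential Categories Revisited}\label{sec:diff}

We finish by collecting the axiomatizations that follow from the main theorem.

\begin{thm}\label{thm:diff}
\begin{enumerate}
\item[(i)] For a coalgebra modality on an additive symmetric monoidal category, a natural transformation $\dd$ is a deriving transformation if and only if it satisfies \ax{D.3}, \ax{D.4}, \ax{D.5} and \ax{D.c}.
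\item[(ii)] A differential category in which some $\oc A$ covers $I$ is equivalently a pointed symmetric monoidal category with a coalgebra modality for which some $\oc A$ covers $I$, together with a natural transformation $\dd$ satisfying \ax{D.3}, \ax{D.4}, \ax{D.5} and \ax{D.c}.
\item[(iii)] A differential linear category is equivalently a pointed symmetric monoidal category with a monoidal coalgebra modality and a natural transformation $\dd$ satisfying \ax{D.3}, \ax{D.4} and \ax{D.m}.
\end{enumerate}
\end{thm}
\begin{proof}
We saw in Section \ref{sec:rule} that a deriving transformation satisfies the listed rules. For the converse in (i), the given enrichment induces one on each $\X[\oc A]$, which must be that of Thm \ref{thm:main}(i). So \ax{D.2} holds, and \ax{D.1} holds by Lemma \ref{lem:basic}. The converse in (ii) is Thm \ref{thm:main}(ii), whose uniqueness statement shows that no information is lost by forgetting the sums.

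For (iii), Thm \ref{thm:main}(ii) provides everything except \ax{D.5}. Now that $\X$ is additive, each $\oc A$ is a commutative monoid with unit $\uu=\mm_I\oc(0)$ and multiplication $\nabla=\widehat H$, where $H=\eps\ot\ee+\ee\ot\eps$ \cite[Prop 1]{BCLS20}. Since $(1\ot\dd)H=\ee\ot\ee\ot1$, equation \eqref{eq:param} gives $(1\ot\dd)\nabla=(\nabla\ot1)\dd$. Precomposing with $1\ot\uu\ot1$ gives $\dd=(1\ot\eta)\nabla$, where $\eta=(\uu\ot1)\dd$. So \ax{D.5} follows from the associativity and commutativity of $\nabla$.
\end{proof}

By Lemma \ref{lem:zero}, pointedness in (ii) is automatic when there is a natural $\uu$ with $\uu\ee=1$, and so is the covering condition. In that case neither the sums nor the zeros of a differential category need to be given: both are determined by $\uu$ and $\dd$.

\end{document}
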